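\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\hR}{\widehat R}
\newcommand{\gelpn}{\mathcal A_{q,p}(\widehat{gl}(N)_c)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\textbf{Classification of elliptic $\mathcal W$ generators}}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
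{\bf
We classify the fields of the elliptic algebra $\gelpn$ which commute with the Lax matrix up to a scalar function on positive energy modules. The classification holds in every degree, provided no nonzero power of $p$ or of $p^*=pq^{-2c}$ is a power of $q$. The lowest degree is $N$. In this degree, fields other than the quantum determinant exist if and only if $p^mp^{*n}=q^{-2d}$ with $2\le d\le N$ and $m>0>n$. They are explicit and labelled by compositions of $N$. The $q$-$\mathcal W_N$ generators of Avan, Frappat and Ragoucy correspond to $d=N$ and to compositions with two parts.
}

\tableofcontents

\section{Introduction}

Deformed $\mathcal W_N$ algebras appeared as Poisson algebras in \cite{FR} and were quantized in \cite{FF,AKOS}. Algebras of the same kind were then found inside the elliptic quantum algebra $\gelpn$ \cite{FIJKMY,JKOS}, by taking traces of products of its Lax matrix \cite{AFRS,AFR17}. The higher spin construction is due to Avan, Frappat and Ragoucy \cite[Theorem 3.1]{AFR19}. They define antisymmetrized traces $t^{(k)}_{m,n}(z)$ and show that these commute with the Lax matrix up to a scalar function on the surface
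\[
\mathscr S_{m,n}:\qquad (-p^{1/2})^m(-p^{*1/2})^n=q^{-N},\qquad p^*=pq^{-2c}.
\]
We call a field with this property an exchange field.

The abelian specializations of these algebras were studied in \cite{AFR20}. Recent work deals with central elements, at the critical level \cite{BJK} and through determinantal identities \cite{HLZ}. For $N=2$, the surfaces were related in \cite{AAFRS} to singularities in vertex operator representations. As far as we know, three questions have stayed open. Is the surface condition necessary? Are there other generators? And do the traces, which are formal products of Lax matrices at special points, define nonzero exchange fields in representations?

We answer these questions for positive energy modules. Up to a quantum determinant, $t^{(k)}_{m,n}$ has degree $N$ in the Lax matrix. Theorem \ref{thm:N} constructs generators of this degree on a larger family of surfaces, in which $q^{-N}$ is replaced by $q^{-d}$ for any $2\le d\le N$. It also shows that the list of surfaces and generators is then complete. In particular $\mathscr S_{m,n}$ carries such generators only when $m>0>n$. Theorem \ref{thm:all} determines the exchange fields of arbitrary degree, in terms of invariants of the quantum loop algebra. The construction in degree $N$ holds on the whole of each surface. The classification assumes that the parameters are non-resonant, which is the elliptic form of the condition that $q$ is not a root of unity.

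Our main tool is the twist of Fr\o nsdal \cite{Fro} and Jimbo, Konno, Odake and Shiraishi \cite{JKOS}, with a Cartan factor of the kind used in \cite{ESS} and anticipated in \cite{FIR,AFR19}. We prove the properties of it that we need. The separation of singularities in Lemma \ref{lem:transfer} is in the spirit of \cite{GTL}. For $N=2$, the combinatorics of Lemma \ref{lem:shuffle} is that of the arc configurations of \cite{GM}.

Section \ref{sec:alg} defines the algebra, its modules and its fields. Section \ref{sec:main} states the results and compares them with \cite{AFR19}. The proofs occupy sections \ref{sec:proofall} and \ref{sec:proofN}, and section \ref{sec:concl} lists what remains open. Appendix \ref{app:U} collects the standard facts that we quote. Appendices \ref{app:twist} and \ref{app:mod} prove the two propositions of section \ref{sec:alg}.

\section{The elliptic quantum algebra and its modules}\label{sec:alg}

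Let $N\ge2$ and $0<|q|,|p|,|p^*|<1$. We put $Q=q^2$ and assume $Q\notin p^{\ZZ}\cup p^{*\ZZ}$, since otherwise the elliptic $R$-matrices are not defined. The parameters are \emph{non-resonant} if
\begin{equation}
p^k\notin Q^{\ZZ}\quad\text{and}\quad p^{*k}\notin Q^{\ZZ}\qquad\text{for all }k\neq0 .
\end{equation}
Fix $\log q$ and $N$-th roots $\rho,\rho^*$ of $p,p^*$. A star always means that $\rho$ is replaced by $\rho^*$. Let $\omega=e^{2i\pi/N}$, $g=\diag(\omega^j)$ and $h=\sum_{j\in\ZZ_N}E_{j,j+1}$.

The algebra $\gelpn$ is generated by the modes of an $N\times N$ matrix $L(\zeta)=\sum_nL[n]\zeta^n$ with $L(\omega\zeta)=g^{-1}L(\zeta)g$, subject to
\begin{equation}\label{RLL}
\hR_{12}(\zeta/\xi)\,L_1(\zeta)L_2(\xi)=L_2(\xi)L_1(\zeta)\,\hR^*_{12}(\zeta/\xi).
\end{equation}
Here $\hR$ is the Baxter--Belavin matrix of \cite{AFR19}, recalled in \eqref{Belavin}. We have removed the constant gauge $g^{1/2}\otimes g^{1/2}$. We use the variable $\zeta$, with $\zeta^N=z^2$, in which $\hR$ is single valued. The structure functions of \cite{AFR19} are
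\begin{equation}
\cU(x)=q^{\frac2N-2}\,\nu(x)\,\nu(1/x),\qquad
\nu(x)=\frac{(Qx;Q^N)_\infty\,(Q^{N-1}x;Q^N)_\infty}{(x;Q^N)_\infty\,(Q^Nx;Q^N)_\infty},
\end{equation}
and the functions $\cF_k$, $k\in\ZZ$, defined by $\cF_0=1$ and $\cF_{k+1}(x)=\cU(p^kx)\cF_k(x)$.

\subsection{The twist}

Let $U$ be the quantum loop algebra of $sl_N$, with counit $\varepsilon$, and let $U_0=U_q(sl_N)\subset U$. The vector representation $V(\zeta)$, the universal $R$-matrix $\cR$ and the normalized intertwiner $\check R$ are recalled in Appendix \ref{app:U}.

A \emph{support} of degree $r$ is a sequence $a\in(\CC^\times)^r$, and its \emph{points} are the numbers $x_j=a_j^N$. Let $\pi_a$ be the action of $U$ on $V_a=V(a_1)\otimes\dots\otimes V(a_r)$. Put
\[
W_a=\bigoplus_{\sigma\in\mathfrak S_r}V_{\sigma a},\qquad \cB_a=\text{the image of $U$ in }\End W_a .
\]
Up to isomorphism these depend only on the points. A module is \emph{supported on $a$} if it is a finite dimensional $\cB_a$-module, that is, a subquotient of a sum of copies of $W_a$. Flips of tensor factors are left implicit.

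Let $\theta$ be the Hopf automorphism $e_i\mapsto\rho e_{i-1}$, $f_i\mapsto\rho^{-1}f_{i-1}$, $t_i\mapsto t_{i-1}$, and let $Y^\theta$ be the pull-back of a module $Y$. The matrix $h^{-1}$ is an isomorphism $V(\zeta)^\theta\to V(\rho\zeta)$. Let $\varpi_1,\dots,\varpi_N$ be the weights of $V(\zeta)$, and write $[j]\in\{0,\dots,N-1\}$ for the residue of $j$. The formula
\[
\gamma(\varpi_i,\varpi_j)=\frac{N-1}{2N}-\frac{[j-i]}N
\]
defines a bilinear form on the weight lattice, because its row and column sums vanish. Let $C_{X,Y}$ act by $q^{\gamma}$ on products of weight vectors, and set
\begin{equation}\label{defF}
F_{X,Y}=\lim_{n\to\infty}C_{X,Y^{\theta^n}}\,\cR_{Y^{\theta^n},X}\cdots\cR_{Y^{\theta},X},\qquad
\hR_{X,Y}=F_{Y,X}\,\cR_{X,Y}\,F_{X,Y}^{-1}.
\end{equation}

\begin{prop}\label{prop:twist}
Let $X,Y$ be supported on $a,a'$, and let $x,y$ run over the points of $a,a'$.
\begin{enumerate}
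\item[(a)] $F_{X,Y(\xi)}$ is meromorphic in $\xi\in\CC$, with value $C_{X,Y}$ at $\xi=0$. It is natural in $X$ and $Y$, is given by an element of $\cB_a\otimes\cB_{a'}$, and equals $1$ if $X$ or $Y$ is trivial. The operator $F_{X,Y}$ is finite and invertible unless $p^ky/x\in Q^\ZZ$ for some $x,y$ and some $k\ge1$.
\item[(b)] One has $F_{X,Y}=F_{X,Y^\theta}\cR_{Y^\theta,X}=F_{X^\theta,Y^\theta}$ and
\begin{equation}\label{quasi}
\hR_{X^\theta,Y}=\hR_{X,Y^{\theta^{-1}}}=\prod_{x,y}\cU(x/y)^{-1}\ \hR_{X,Y}.
\end{equation}
\item[(c)] $F_{X,Y}F_{X\otimes Y,Z}=F_{Y,Z}F_{X,Y\otimes Z}$.
\item[(d)] $\hR_{V(\zeta),V(\xi)}=\hR(\zeta/\xi)$.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{app:twist}. By (c), the iterated twist
\[
F[X_1,\dots,X_l]=F_{X_1,X_2}F_{X_1\otimes X_2,X_3}\cdots F_{X_1\otimes\dots\otimes X_{l-1},X_l}
\]
can be computed with any bracketing. Hence $F[\dots,Y,X,\dots]\,\cR_{X,Y}=\hR_{X,Y}\,F[\dots,X,Y,\dots]$ for adjacent factors. Repeating this gives, for $X=X_1\otimes\dots\otimes X_l$ and $F=F[X_1,\dots,X_l]$,
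\begin{equation}\label{fusion}
F\,\hR_{X,Y}=\hR_{X_1,Y}\cdots\hR_{X_l,Y}\,F,\qquad
F\,\hR_{Y,X}=\hR_{Y,X_l}\cdots\hR_{Y,X_1}\,F .
\end{equation}

\subsection{Lax modules and fields}

To turn \eqref{RLL} into a relation between modes one has to factorize $\hR$, and we use the factorization \eqref{defF}. Write $F_r=F[V(\zeta_1),\dots,V(\zeta_r)]$, a power series in the ratios $\zeta_{j+1}/\zeta_j$. The normal ordered product is
\begin{equation}\label{defN}
\cN(\zeta_1,\dots,\zeta_r)=F_r^{-1}\,L_1(\zeta_1)\cdots L_r(\zeta_r)\,F_r^* .
\end{equation}
Let $\mathsf S_r$ be the algebra of Laurent polynomials $K(\zeta_1,\dots,\zeta_r)$ with values in $\End(\CC^N)^{\otimes r}$ such that $K(\dots,\omega\zeta_j,\dots)=g_j^{-1}Kg_j$ and
\begin{equation}\label{defS}
\check R_{j,j+1}(\zeta_j/\zeta_{j+1})\,K(\dots,\zeta_j,\zeta_{j+1},\dots)=K(\dots,\zeta_{j+1},\zeta_j,\dots)\,\check R_{j,j+1}(\zeta_j/\zeta_{j+1}).
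\end{equation}
Relation \eqref{RLL} is equivalent to \eqref{defS} for $K=\cN(\zeta_1,\zeta_2)$.

Consider a $\ZZ$-graded space $\cH$, with degrees bounded below, on which the entries of $L[n]$ act with degree $n$. Then \eqref{defN} is well defined. We call $\cH$ a \emph{Lax module} if, for every $\mathsf h\in\cH$, each homogeneous component of $\cN(\zeta_1,\zeta_2)\mathsf h$ lies in $\mathsf S_2\otimes\cH$. These are the positive energy modules of this paper.

\begin{rmk}
Suppose that $|p|,|p^*|<|Q|^2$ and that the graded pieces of $\cH$ are finite dimensional. The definition then says only that $L_1(\zeta_1)L_2(\zeta_2)$ converges near the region $0<|\zeta_2/\zeta_1|^N\le|Q|^{-1}$ and obeys \eqref{RLL} where both orders converge. This is the convergence needed to write the quantum determinant. Indeed $F_2$ and $F_2^*$ are holomorphic and invertible in that region, and \eqref{defS} continues $\cN$ beyond it without poles.
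\end{rmk}

\begin{prop}\label{prop:mod}\
\begin{enumerate}
\item[(a)] In a Lax module, the matrix elements of $\cN(\zeta_1,\dots,\zeta_r)$ lie in $\mathsf S_r$ for all $r$.
\item[(b)] For every monomial $b$ in the generators of $U$, there are a Lax module and a matrix element such that $\langle\cN(\zeta_1,\dots,\zeta_r)\rangle=\pi_{(\zeta_1,\dots,\zeta_r)}(b)$ for all $r$. The quantum determinant acts on this module by a nonzero constant.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{app:mod}. By (a) and fact (A1) of Appendix \ref{app:U}, the matrix elements of
$\cN_a(\zeta)=\bigoplus_\sigma\cN(\zeta\,\sigma a)$
lie in $\cB_a$. A \emph{field with support $a$} is a linear combination of the entries of $\cN_a(\zeta)$, that is,
\[
\phi(\zeta)=\varphi\big(\cN_a(\zeta)\big),\qquad \varphi\text{ a linear form on }\cB_a .
\]
By (b), it vanishes on all Lax modules only if $\varphi=0$. Where $F_r$ and $F_r^{*-1}$ are finite, the entries of $L_1(a_1\zeta)\cdots L_r(a_r\zeta)$ are fields.

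Put $X=W_a(\zeta)$ and $Y=W_{a'}(\xi)$, and let $Z$ be the action of $\cN_{(\zeta a,\xi a')}(1)$ on $X\otimes Y$. Proposition \ref{prop:twist}(c) gives
\begin{equation}\label{product}
\cN_a(\zeta)\,\cN_{a'}(\xi)=F_{X,Y}\,Z\,F^{*-1}_{X,Y}.
\end{equation}
So products of fields have meromorphic matrix elements. As an identity between these,
\begin{equation}\label{RNN}
\cN_{a'}(\xi)\,\cN_a(\zeta)=\hR_{X,Y}\ \cN_a(\zeta)\,\cN_{a'}(\xi)\ \hR^{*-1}_{X,Y}.
\end{equation}
All exchange relations below are meant in this sense.

\section{Exchange fields in $\gelpn$}\label{sec:main}

A nonzero field $\phi$ is an \emph{exchange field} if there is a meromorphic function $\Phi$ such that, in all Lax modules,
\begin{equation}\label{exch}
\phi(\zeta)\,L(\xi)=\Phi(\zeta/\xi)\,L(\xi)\,\phi(\zeta).
\end{equation}

\subsection{Generators of lowest degree}

Let $\mathbf k=(k_1,\dots,k_l)$ be positive integers with sum $N$. Suppose that there are integers $m_i,n_i$ such that
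\begin{equation}\label{surf}
p^{m_i}\,p^{*n_i}=q^{-2(k_i+k_{i+1})},\qquad m_i>0>n_i,\qquad 1\le i<l .
\end{equation}
Cut $\{1,\dots,N\}$ into consecutive blocks of sizes $k_1,\dots,k_l$. For $j$ in the $i$-th block, put
\begin{equation}\label{suppk}
\mu_j=-(m_i+\dots+m_{l-1}),\qquad \mu^*_j=n_i+\dots+n_{l-1},\qquad a_j=q^{-2j/N}\rho^{*\mu^*_j}.
\end{equation}
Put also $a^\circ_j=q^{-2j/N}$, $a'_j=\rho^{-\mu_j}a_j$, $H=\bigotimes_jh^{\mu_j}$ and $H^*=\bigotimes_jh^{\mu_j^*}$. Let $v_0$ be a nonzero $U_0$-invariant vector of $V_{a^\circ}$, and $u_0$ a nonzero $U_0$-invariant form on $V_{a'}$. Both are unique up to a factor.

\begin{thm}\label{thm:N}\
\begin{enumerate}
\item[(a)] Whenever \eqref{surf} holds, the support \eqref{suppk} carries an exchange field $T_{\mathbf k}(\zeta)$, with
\begin{equation}\label{Phi}
\Phi(\zeta)=\prod_j\frac{\cF^*_{-\mu^*_j}(x_j\zeta^N)}{\cF_{-\mu_j}(x_j\zeta^N)} .
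\end{equation}
For non-resonant parameters it is the regular product
\begin{equation}\label{Tk}
T_{\mathbf k}(\zeta)=u_0\,F_N(a')^{-1}H\ L_1(a_1\zeta)\cdots L_N(a_N\zeta)\ H^{*-1}F^*_N(a^\circ)\,v_0 .
\end{equation}
\item[(b)] Conversely, for non-resonant parameters, every exchange field of degree $1\le r\le N$ is a multiple of $T_{\mathbf k}(\alpha\zeta)$, for some $\alpha\in\CC^\times$ and some solution of \eqref{surf}.
\end{enumerate}
\end{thm}

This is proved in section \ref{sec:proofN}. For $l=1$ there is no condition, and $T_{(N)}$ is the quantum determinant of \cite{FIR} up to normalization.

\begin{cor}\label{cor:surf}
For non-resonant parameters, an exchange field of degree $N$ other than the quantum determinant exists if and only if the parameters lie on one of the surfaces
\begin{equation}
\mathscr S^{(d)}_{m,n}:\qquad p^m\,p^{*n}=q^{-2d},\qquad 2\le d\le N,\qquad m>0>n .
\end{equation}
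\end{cor}

\begin{proof}
The condition is necessary by \eqref{surf}. Conversely, take $\mathbf k=(k,d-k,k,d-k,\dots)$, where $k$ is the remainder of $N$ modulo $d$ if this is nonzero, and $k=1$ otherwise.
\end{proof}

\begin{rmk}\label{rmk:count}
For non-resonant parameters, the group $\Gamma=\{(m,n,d)\in\ZZ^3:p^mp^{*n}Q^d=1\}$ is cyclic, since it projects injectively to each of its first two coordinates. If it has a generator with $d\ge1$ and $m>0>n$, the fields $T_{\mathbf k}$ are labelled by the compositions of $N$ in which $d$ divides every $k_i+k_{i+1}$. Otherwise there is only the quantum determinant. Besides the determinant, one finds $N-1$ fields for $d=N$ and $2^{N-1}-1$ fields for $d=1$.
\end{rmk}

\subsection{Generators of arbitrary degree}

Let the parameters be non-resonant, and let $a$ be any support. Group its points into \emph{clusters}, the classes modulo $Q^\ZZ$. Let $W_i$ and $\cB_i$ be the module and the algebra attached to the $i$-th cluster. Lemma \ref{lem:sep} below identifies $\cB_a$ with $\bigotimes_i\cB_i$, acting on $W=\bigotimes_iW_i$.

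A family of points is \emph{reduced} if none of its ratios lies in $p^kQ^\ZZ$ with $k\ne0$. Choose a base point $x_0$ in each class modulo $p^\ZZ Q^\ZZ$, and define the \emph{level} $\mu_j$ of $x_j$ by $x_j\in x_0p^{\mu_j}Q^\ZZ$. The level has a constant value $\mu(i)$ on the $i$-th cluster. The \emph{folded module} is
\begin{equation}
\widetilde W=\bigotimes_iW_i^{\theta^{-\mu(i)}},\qquad\text{with the factors in order of increasing level.}
\end{equation}
Ties are ordered arbitrarily. The points $x_jp^{-\mu_j}$ of $\widetilde W$ are reduced. Its underlying space is that of $W$, and its action is a homomorphism $\tilde\pi:U\to\cB_a$. In the same way $p^*$ gives levels $\mu^*_j$, a module $\widetilde W^*$ and a homomorphism $\tilde\pi^*:U\to\cB_a$.

Finally, a sequence $(y_1,\dots,y_N)$ is a \emph{left chain} if every $y_{j+1}/y_j$ lies in $Q\,p^{\ZZ_{\ge0}}$. It is a \emph{right chain} if every $y_{j+1}/y_j$ lies in $Q^{-1}p^{*\ZZ_{\ge0}}$.

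\begin{thm}\label{thm:all}
Let the parameters be non-resonant, and let $G,G^*$ be the invertible elements of $\cB_a$ given by \eqref{defG}.
\begin{enumerate}
\item[(a)] The exchange fields with support $a$ are exactly the fields $\psi\big(G\,\cN_a(\zeta)\,G^{*-1}\big)$, where $\psi$ is a nonzero linear form on $\cB_a$ such that
\begin{equation}\label{biinv}
\psi\big(\tilde\pi(b)\,s\,\tilde\pi^*(b')\big)=\varepsilon(b)\,\psi(s)\,\varepsilon(b'),\qquad b,b'\in U,\quad s\in\cB_a .
\end{equation}
All of them have the exchange function \eqref{Phi}.
\item[(b)] If there is such a field, then the points of $a$, counted with multiplicity, can be partitioned into left chains and also into right chains. In particular $N$ divides the degree.
\item[(c)] If no two points of $a$ have ratio $Q$, the condition in (b) is also sufficient.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:quad}
Let $\phi$ be one of the exchange fields of Theorem \ref{thm:N} or \ref{thm:all}, and let $\phi'$ be any field, with support $(b_1,\dots,b_s)$. Then
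\begin{equation}\label{quad}
\phi(\zeta)\,\phi'(\xi)=\prod_{j=1}^s\Phi\Big(\frac{\zeta}{b_j\xi}\Big)\ \phi'(\xi)\,\phi(\zeta).
\end{equation}
In particular the $T_{\mathbf k}$ obey quadratic exchange relations among themselves.
\end{cor}

Both statements are proved in section \ref{sec:proofall}, except for the resonant case of the corollary, which is covered in section \ref{sec:proofN}.

\subsection{Comparison with the earlier generators}

Take $\mathbf k=(k,N-k)$. Condition \eqref{surf} is then the square of the equation of $\mathscr S_{m,n}$. Write $x_j\zeta^N=p^{*n}y_j$ for $j\le k$. Since $\cU$ is $Q^N$-periodic, \eqref{Phi} becomes $\prod_{j\le k}\cF_{-m}(y_j)/\cF^*_n(y_j)$, which is the function of \cite[Theorem 3.1]{AFR19}. If the inverse Lax matrices in $t^{(k)}_{m,n}$ are replaced by complementary minors, then $t^{(k)}_{m,n}$ times a quantum determinant becomes a combination of entries of $L_1(a_1\zeta)\cdots L_N(a_N\zeta)$. By uniqueness, at non-resonant points with $m>0>n$ this is a multiple of $T_{(k,N-k)}$.

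Theorem \ref{thm:N} thus adds three things to \cite{AFR19}, at non-resonant points.
\begin{itemize}
\item Compositions with three or more parts give new generators. If $d\nmid N$ and $\gcd(m,n,d)=1$, a non-resonant point of $\mathscr S^{(d)}_{m,n}$ lies on none of the earlier surfaces. The first example is $T_{(1,1,1)}$ for $N=3$, $c=-2$ and generic $p,q$.
\item On $\mathscr S_{m,n}$ with $m>0>n$ and $\gcd(m,n,N)=1$, the $N-1$ known generators and the determinant exhaust the exchange fields of degree $N$.
\item On $\mathscr S_{m,n}$ with $m<0$ or $n>0$, the determinant is the only exchange field of degree $N$. There the formal expression $t^{(k)}_{m,n}$, $k<N$, sits at a singular point of $F_N$ or $F_N^*$, and no nonzero field with its support satisfies \eqref{exch}.
\end{itemize}

\begin{rmk}
It is observed in \cite[section 3.2]{AFR19} that the $t^{(k)}_{m,n}$ never reproduce the exchange function of \cite{FF}. This extends to all exchange fields at non-resonant points. By \eqref{Phi} and \eqref{quad}, their exchange functions are products of factors $\cU(\alpha x)^{\pm1}$. For such a product and any $t$, the sum $\sum_{j=0}^{N-1}j\,\mathrm{ord}_{tQ^j}$ is divisible by $N$. The function of \cite{FF} with nome $Q^N$ and second parameter $t$, where $t^2\notin Q^\ZZ$, has on this orbit only a simple zero at $t$ and a simple pole at $tQ$. For it the sum is $-1$.
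\end{rmk}

\section{Proof of Theorem \ref{thm:all}}\label{sec:proofall}

The plan is to show that an exchange field is a two-sided eigenvector of the elliptic $R$-matrices, and that after folding such eigenvectors are invariants of $U$.

\subsection{Separation and folding}

\begin{lemma}\label{lem:sep}
Suppose that $x/y\notin\{1,Q,Q^{-1}\}$ for all points $x$ of $a$ and $y$ of $a'$. Then $\cB_{(a,a')}$ acts faithfully on $W_a\otimes W_{a'}$, with image $\cB_a\otimes\cB_{a'}$.
\end{lemma}

\begin{proof}
The matrices $\check R$ between a point of $a$ and a point of $a'$ are invertible. So each summand of $W_{(a,a')}$ is isomorphic to a summand of $W_a\otimes W_{a'}$, which gives faithfulness. The image is contained in $\cB_a\otimes\cB_{a'}$.

Let $r,r'$ be the degrees. Permutation of the variables, combined with conjugation by $\check R$, is an action of $\mathfrak S_{r+r'}$ on rational matrix functions. Its fixed points are the solutions of \eqref{defS}. For $b,b'\in U$ put
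\[
K=\chi\cdot\pi_{(\zeta_1,\dots,\zeta_r)}(b)\otimes\pi_{(\zeta_{r+1},\dots,\zeta_{r+r'})}(b'),\qquad
\chi=\prod_{i\le r<j}(\zeta_i^N-Q\zeta_j^N)(\zeta_j^N-Q\zeta_i^N)(\zeta_i^N-y_{j-r}).
\]
This is fixed by $\mathfrak S_r\times\mathfrak S_{r'}$. Sum its images under the shortest coset representatives. The first two factors of $\chi$ cancel all poles, so the sum lies in $\mathsf S_{r+r'}$. At a point $(\sigma a,\sigma'a')$ the third factor kills every term except $K$, and $\chi$ takes a nonzero value independent of $\sigma,\sigma'$. By (A1), the action of $b\otimes b'$ lies in the image of $U$.
\end{proof}

Number the clusters by increasing level. Let $P$ be the product of matrices $\cR_{W_i,W_j}$ which maps $W$ isomorphically to the tensor product taken in this order. Define
\begin{equation}\label{defG}
G=F\big[W_1^{\theta^{-\mu(1)}},\dots,W_l^{\theta^{-\mu(l)}}\big]^{-1}\,F[W_1,\dots,W_l]\,P ,
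\end{equation}
and define $G^*$ in the same way from the starred levels.

\begin{lemma}\label{lem:fold}
$G$ is an invertible element of $\cB_a$. For any module $Y$ with points $y$,
\begin{equation}\label{fold}
\hR_{W,Y}=\beta_Y\,G^{-1}\hR_{\widetilde W,Y}\,G,\qquad \beta_Y=\prod_{j,y}\cF_{-\mu_j}(x_j/y).
\end{equation}
\end{lemma}

\begin{proof}
Distinct clusters have no ratio in $Q^\ZZ$, so $P$ is invertible. If $x$ lies in an earlier cluster than $x'$ and $x'/x\in p^kQ^\ZZ$, then $k\ge0$. The folded points are reduced. So both twists in \eqref{defG} are invertible, by Proposition \ref{prop:twist}(a). All three factors lie in $\bigotimes_i\cB_i=\cB_a$.

By \eqref{fusion}, $F[W_1,\dots,W_l]P$ conjugates $\hR_{W,Y}$ into $\hR_{W_1,Y}\cdots\hR_{W_l,Y}$. By \eqref{quasi}, this is $\beta_Y$ times the same product for the modules $W_i^{\theta^{-\mu(i)}}$. A second use of \eqref{fusion} gives \eqref{fold}.
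\end{proof}

\subsection{Elliptic eigenvectors are invariants}

\begin{lemma}\label{lem:transfer}
Let $M$ be a module supported on a reduced family of points $x_j$, and let $E\subset M$ be a subspace. Suppose that $\hR_{M,V(\xi)}$ acts on $E\otimes\CC^N$ as $J(\xi)\otimes1$, with $J(\xi)\in\End E$. Then $E$ consists of $U$-invariant vectors. The same holds for a space $E$ of linear forms on $M$, with $\hR_{M,V(\xi)}$ acting from the right.
\end{lemma}

\begin{proof}
Since $V(\omega\xi)\simeq V(\xi)$, the function $J$ is meromorphic in $y=\xi^N\in\CC^\times$.

\emph{Step 1: $J$ is elliptic.} Take the tensor product of vector representations with points $y,y/Q,\dots,y/Q^{N-1}$. Its iterated twist is invertible, and it contains the trivial module. The second identity in \eqref{fusion} therefore gives
\[
J(y/Q^{N-1})\cdots J(y/Q)\,J(y)=1 .
\]
Comparing with the same identity at $Qy$, we get $J(Q^Ny)=J(y)$.

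\emph{Step 2: $J$ is constant.} By \eqref{quasi}, $J(y)=\prod_j\cU(x_j/y)\,J(y/p)$. The scalar factor is finite and nonzero outside $\Sigma=\bigcup_jx_jQ^\ZZ$. On the curve $\CC^\times/Q^{N\ZZ}$ each orbit of $p$ is infinite, and it meets $\Sigma$ at most once because the points are reduced. A pole of $J$ would therefore propagate along half of its orbit. As $J$ has finitely many poles on the curve, it has none. So $J$ is a constant invertible matrix.

\emph{Step 3.} For $v\in E$ and $w\in\CC^N$, the hypothesis now reads
\begin{equation}\label{liouville}
F_{M,V(\xi)}^{-1}\,(v\otimes w)=\big(F_{V(\xi),M}\,\cR_{M,V(\xi)}\big)^{-1}(Jv\otimes w).
\end{equation}
The left side is regular at $\xi=0$ and has poles only for $y\in p^{-k}\Sigma$, $k\ge1$. The right side is regular at $\xi=\infty$ and has poles only for $y\in p^k\Sigma$, $k\ge0$. These sets are disjoint. So both sides are constant, equal to $C_{M,V}^{-1}(v\otimes w)$.

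Since $V(\xi)^\theta\simeq V(\rho\xi)$, the vector
\[
F^{-1}_{M,V(\xi)^\theta}(v\otimes w)=\cR_{V(\xi)^\theta,M}\,C_{M,V}^{-1}(v\otimes w)
\]
is constant as well. Take for $w$ the $i$-th basis vector, and extract the coefficient of $\xi$ by means of \eqref{univR}. The Cartan factors act by nonzero scalars on weight spaces, so $f_i$ kills every weight component of $v$. This holds for all $i\in\ZZ_N$. The weight of such a component is $\le0$ on each of the $N$ coroots, whose sum is zero. So the weight is zero, and by the representation theory of $U_q(sl_2)$ the $e_i$ kill $v$ too.

For a form $u\in E$, steps 1 and 2 are the same, and \eqref{liouville} is replaced by
\[
(Ju\otimes1)F_{M,V(\xi)}=(u\otimes1)F_{V(\xi),M}\cR_{M,V(\xi)}.
\]
As $J$ is invertible, $(u\otimes1)F_{M,V(\xi)}$ is constant for all $u\in E$. It equals $(u\otimes1)C_{M,V^\theta}\cR_{V(\xi)^\theta,M}$, and the coefficient of $\xi$ gives $u\circ f_i=0$ for all $i$. One concludes in the dual module.
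\end{proof}

\subsection{Proof of part (a) and of Corollary \ref{cor:quad}}

By homogeneity we may set $\zeta=1$. Write $\varphi(s)=\psi(GsG^{*-1})$, and let $\varphi,\psi$ act on the first factor of $\cB_a\otimes\End Y$.

Suppose that $\psi$ satisfies \eqref{biinv}. The matrices $\hR$ and $\hR^*$ are natural, and equal to $1$ on the trivial module. Hence \eqref{fold} gives
\begin{equation}\label{eigen}
\varphi(\hR_{W,Y}Z)=\beta_Y\,\varphi(Z),\qquad \varphi(Z\hR^*_{W,Y})=\beta^*_Y\,\varphi(Z),\qquad Z\in\cB_a\otimes\End Y .
\end{equation}
Inserting this into \eqref{RNN} gives \eqref{quad}, with the factor $\beta_Y^*/\beta_Y$. For $Y=V(\xi)$ this is \eqref{exch} with the function \eqref{Phi}.

Conversely, let $\phi$ be an exchange field, and take $Y=V(\xi)$ with $\xi$ generic. By Proposition \ref{prop:mod}(b) and \eqref{product}, the matrix elements of $\cN_a(1)L(\xi)$ include $F_{W,Y}\,b\,F^{*-1}_{W,Y}$ for every monomial $b\in U$ acting on $W\otimes Y$. By Lemma \ref{lem:sep} they span $\cB_a\otimes\End\CC^N$. So \eqref{exch} and \eqref{RNN} give
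\[
\varphi(Z\hR^*_{W,Y})=\Phi\,\varphi(\hR_{W,Y}Z)\qquad\text{for all }Z\in\cB_a\otimes\End\CC^N .
\]
Put $\widetilde R=\hR_{\widetilde W,Y}$, $\widetilde R^*=\hR^*_{\widetilde W^*,Y}$ and $\Psi=\Phi\beta_Y/\beta_Y^*$. By \eqref{fold},
\[
K\,\psi(s\widetilde R^*)=\Psi\,\psi(\widetilde Rs)\,K\qquad\text{for all }s\in\cB_a,\ K\in\End\CC^N .
\]
Hence the two matrices $\psi(s\widetilde R^*)$ and $\Psi\,\psi(\widetilde Rs)$ are equal and scalar. In terms of the entries $\widetilde R_{ij},\widetilde R^*_{ij}\in\cB_a$,
\begin{equation}\label{scalar}
\psi(s\widetilde R^*_{ij})=\delta_{ij}\,\Psi\,\psi(\widetilde R_{11}s),\qquad
\Psi\,\psi(\widetilde R_{ij}s)=\delta_{ij}\,\psi(s\widetilde R^*_{11}).
\end{equation}
Here $\Psi\ne0$, because $\psi\neq0$ and $\widetilde R^*$ is invertible.

Let $M$ be the space of linear forms on $\cB_a$, with $b\in U$ acting through right multiplication by $\tilde\pi^*(b)$. It is a quotient of a sum of copies of $\widetilde W^*$, so its points are reduced for $p^*$. By the first identity in \eqref{scalar}, the subspace $E=\{s\mapsto\psi(ts):t\in\cB_a\}$ satisfies the hypothesis of Lemma \ref{lem:transfer} for $\hR^*$. Hence $\psi(s\tilde\pi^*(b))=\varepsilon(b)\psi(s)$.

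Now take $M=\cB_a$, with $U$ acting through left multiplication by $\tilde\pi$, and the space of forms $E=\{s\mapsto\psi(st):t\in\cB_a\}$. The second identity in \eqref{scalar} and the lemma give $\psi(\tilde\pi(b)s)=\varepsilon(b)\psi(s)$. \qed

\subsection{Proof of parts (b) and (c)}

Write $V[y_1,\dots,y_r]$ for a tensor product of vector representations with the given points.

\begin{lemma}\label{lem:shuffle}
$V[y_1,\dots,y_r]$ has a nonzero invariant vector if and only if $(y_1,\dots,y_r)$ is a disjoint union of subsequences $(x,x/Q,\dots,x/Q^{N-1})$. It has a nonzero invariant form if and only if the sequence is a disjoint union of subsequences $(x,xQ,\dots,xQ^{N-1})$.
\end{lemma}

\begin{proof}
By (A5) it is enough to treat vectors. Given such a union, multiply the subsequences by independent generic numbers. They can then be separated by invertible matrices $\check R$, so there is an invariant vector. The existence of an invariant vector is a closed condition, which proves sufficiency.

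Conversely, let $v\neq0$ be invariant. Choose a point $x=y_j$ such that no point lies in $xQ^{\ZZ_{>0}}$, and regard its factor as $\Lambda^1[x]$. We move this factor to the right. Suppose that it has become $\Lambda^k[x]$, $k<N$, and is followed by $V[y]$. Apply the homomorphism (A2), which exists because $y\ne Qx$. If the image of $v$ is nonzero, continue with the image. Otherwise $y=x/Q^k$, and $v$ lies in the submodule where the two factors are replaced by $\Lambda^{k+1}[x]$. In that case continue with this submodule.

If $k$ reaches $N$, we have extracted one subsequence. The other factors, still in their original order, have an invariant vector, and we conclude by induction.

If not, we end with an invariant vector in $X\otimes\Lambda^k[x]$, where $k<N$ and $X$ is the product of the other factors. By (A3) there is one in $\Lambda^k[Q^Nx]\otimes X$. By (A2) and the choice of $x$, this module is isomorphic to $X\otimes\Lambda^k[Q^Nx]$. Repeating the argument, and using (A3) again, we find that $X$ contains $\Lambda^{N-k}[Q^{nN-k}x]$ for all $n\ge1$. These simple modules are pairwise non-isomorphic, which is impossible in finite dimension.
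\end{proof}

Let $\psi\ne0$ satisfy \eqref{biinv}. It is an invariant vector in the folded tensor product, for $p^*$, of the dual spaces of the $\cB_i$. Taking invariants is left exact. So each factor can be replaced by a suitable composition factor while keeping a nonzero invariant. By (A4), that composition factor embeds in a summand of $W_i$. Thus some summand $V[y_1,\dots,y_r]$ of $\widetilde W^*$ has an invariant vector. The levels increase weakly along each subsequence given by Lemma \ref{lem:shuffle}, so the corresponding points of $a$ form a right chain.

Likewise $\psi$ is an invariant form on the folded product, for $p$, of the $\cB_i$. Passing to composition factors and using the quotients in (A4), we obtain an invariant form on a summand of $\widetilde W$. This gives the left chains and proves (b).

Under the hypothesis of (c), the levels increase strictly along every chain. Fix a summand $Y$ of $W$. By Lemma \ref{lem:shuffle} it has a nonzero vector $v$ invariant under $\tilde\pi^*$, and a nonzero form $u$ invariant under $\tilde\pi$. By (A4), $Y$ is a simple $\cB_a$-module. So $\psi(s)=u(sv)$ is nonzero, and it satisfies \eqref{biinv}. \qed

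\section{Proof of Theorem \ref{thm:N}}\label{sec:proofN}

\subsection{Existence}

The points of each block decrease by powers of $Q$, so $V_a$ has a submodule $X=\Lambda^{k_1}\otimes\dots\otimes\Lambda^{k_l}$. Put $K_i=k_1+\dots+k_i$. By \eqref{surf}, the points of the $i$-th block of $a'$ are
\begin{equation}\label{aprime}
Q^{K_i-1},\ Q^{K_i-2},\ \dots,\ Q^{K_{i-1}},
\end{equation}
up to a factor independent of $i$. Since the $m_i$ are positive, the ratio of a point of $a$ to a point of an earlier block has modulus less than $|Q|$. By Lemma \ref{lem:sep}, $X$ is simple, whether or not the parameters are resonant.

Twist each block of $X$ by $\theta^{*-\mu^*_j}$. Through $H^*$, the result is a submodule of $V_{a^\circ}$. It contains $v_0$, which spans $\Lambda^N$ and is $U$-invariant. Twist the blocks by $\theta^{-\mu_j}$ instead. By \eqref{aprime} and (A2), the result is a quotient of some $V[x,xQ,\dots,xQ^{N-1}]$, whose unique $U_0$-invariant form is $U$-invariant. Hence $u_0H$ is a nonzero $U$-invariant form on this second twist of $X$.

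For non-resonant parameters the blocks are the clusters, and $\mu_j,\mu_j^*$ are levels, both increasing. Put $u=u_0HG$ and $v=G^{*-1}H^{*-1}v_0\in X$. By Lemma \ref{lem:fold}, for all modules $Y$ and all $w\in Y$,
\begin{equation}\label{uv}
(u\otimes1)\,\hR_{X,Y}=\beta_Y\,u\otimes1,\qquad \hR^*_{X,Y}\,(v\otimes w)=\beta_Y^*\,v\otimes w .
\end{equation}

Nonzero solutions of \eqref{uv} exist at resonant parameters too. The second equation involves only $q$ and $\rho^*$. Approach $\rho^*$ by non-resonant values, keeping $a^\circ$ fixed, so that the subspace $X$ does not move. Take a limit point of the unit vectors $v/\|v\|$. When the points of $Y$ avoid a countable set, $\hR^*_{X,Y}$ and $\beta^*_Y$ are continuous at the limit, so the equation persists. For the first equation, vary $\rho$ with $a'$ fixed.

In all cases $\varphi(s)=u(sv)$ is nonzero, because $X$ is simple, and it satisfies \eqref{eigen}. This proves \eqref{exch}, \eqref{Phi} and \eqref{quad}.

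Return to the non-resonant case. The twists within a block are unchanged by $\theta$, so on $V_a$
\[
G=H^{-1}F_N(a')^{-1}HF_N(a),\qquad G^*=H^{*-1}F_N^*(a^\circ)^{-1}H^*F^*_N(a).
\]
All factors are finite and invertible by Proposition \ref{prop:twist}(a). Together with \eqref{defN} this gives \eqref{Tk}. \qed

\subsection{Completeness}

By Theorem \ref{thm:all}(b) the degree is $N$, and the points form one right chain and one left chain. Each chain runs through the clusters one after the other. Inside a cluster, the right chain proceeds by steps $Q^{-1}$ and the left chain by steps $Q$. Let $k_1,\dots,k_l$ be the sizes of the clusters, in the order of the right chain.

For any two clusters, $p^{\mu(i')-\mu(i)}\in p^{*(\mu^*(i')-\mu^*(i))}Q^\ZZ$. Since the group $\Gamma$ of Remark \ref{rmk:count} is cyclic, the two differences of levels have a fixed ratio. So the left chain visits the clusters either in the same order or in the reverse order.

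Let $x$ be the last point of cluster $i$ and $x'$ the first point of cluster $i+1$ in the right chain. Then $x'/x=Q^{-1}p^{*-n_i}$ with $n_i<0$. In the reverse order, the left chain would step from $x'$ to $x$. This would give $x/x'=Qp^m$, that is $p^m=p^{*n_i}$, with $m>0$. That is impossible, since $|p|,|p^*|<1$.

The order is therefore the same, and the left chain steps from $xQ^{k_i-1}$ to $x'Q^{1-k_{i+1}}$. So
\[
Q^{1-k_i-k_{i+1}}\,p^{*-n_i}=Q\,p^{m_i},\qquad m_i>0 .
\]
This is \eqref{surf}, and the points are those of \eqref{suppk} up to a common factor.

It remains to prove uniqueness. By (A1) and Lemma \ref{lem:sep} we may work in $\cB_a=\bigotimes_i\cB_i$. Choose $e\in U_0$ with $\varepsilon(e)=1$ which acts on $(\CC^N)^{\otimes N}$ as the projector on the invariant line. Then \eqref{biinv} gives $\psi(s)=\psi\big(\tilde\pi(e)\,s\,\tilde\pi^*(e)\big)$.

Let $\mathsf p_i\in\cB_i$ be the projector on the $U_0$-isotypic component of $W_i$ of type $\Lambda^{k_i}$. The operators $\tilde\pi(e)$ and $\tilde\pi^*(e)$ are unchanged by multiplication by $\bigotimes_i\mathsf p_i$ on either side. We claim that $\mathsf p_i\cB_i\mathsf p_i\simeq\End\Lambda^{k_i}$. Indeed, $\Lambda^{k}$ occurs once in $V_{(\zeta_1,\dots,\zeta_k)}$ as a $U_0$-module. In the homogeneous gauge of (A1), the action of $U_0$ does not depend on the variables, and each $\check R$ acts on this component by a scalar. So the compression of $\pi_{(\zeta_1,\dots,\zeta_k)}(b)$ to it is a symmetric function of the variables, and takes the same value on all summands of $W_i$. This proves the claim.

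Thus $\tilde\pi(e)$ and $\tilde\pi^*(e)$ are elements of rank one of the matrix algebra $\End\big(\bigotimes_i\Lambda^{k_i}\big)$. The space $\tilde\pi(e)\cB_a\tilde\pi^*(e)$ has dimension one, and $\psi$ is unique up to a factor. \qed

\section{Conclusion}\label{sec:concl}

For non-resonant parameters, the exchange fields of degree $N$ are now known explicitly. In higher degree they are given by the finite linear system \eqref{biinv}, in which no elliptic function appears. We have no closed formula for its number of solutions. Already for $N=2$ this involves counting trivial submodules of tensor products, the problem studied in \cite{GM}.

Three questions lie outside the classification. The first is the resonant case, which includes the abelianity lines of \cite{AFR20}. The fields $T_{\mathbf k}$ exist there, but others should be expected, as the additional central elements of \cite{BJ} at $c=0$ indicate. The second concerns fields containing derivatives of $\cN$, and modules for the opposite ordering $|\zeta_1|\ll|\zeta_2|$; we have considered neither. The third is the computation of the local terms which appear when \eqref{quad} is expanded in modes. This question was raised in \cite{AFR19}, and \eqref{product} gives a starting point for it.

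\appendix

\section{The quantum loop algebra}\label{app:U}

We follow the conventions of \cite{JKOS}. The algebra $U$ has generators $e_i,f_i,t_i^{\pm1}$, $i\in\ZZ_N$, with $\prod_it_i=1$ and
\[
\Delta e_i=e_i\otimes1+t_i\otimes e_i,\qquad \Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i,\qquad\Delta t_i=t_i\otimes t_i .
\]
The generators with $i\ne0$ generate $U_0$. For a module $Y$, the module $Y(\zeta)$ is obtained by rescaling $e_i$ by $\zeta$ and $f_i$ by $\zeta^{-1}$. On $V=\CC^N$ one has $e_i=E_{i,i+1}$, $f_i=E_{i+1,i}$ and $t_i=q^{E_{ii}-E_{i+1,i+1}}$.

The universal $R$-matrix is
\begin{equation}\label{univR}
\cR=D\Big(1-(q-q^{-1})\sum_ie_it_i^{-1}\otimes t_if_i+\cdots\Big),
\end{equation}
where $D$ acts on weight vectors by $q^{-(\,\cdot\,,\,\cdot\,)}$, with $(\varpi_i,\varpi_j)=\delta_{ij}-1/N$. It satisfies $\cR\Delta=\Delta^{\rm op}\cR$, $(\Delta\otimes1)\cR=\cR_{13}\cR_{23}$, $(1\otimes\Delta)\cR=\cR_{13}\cR_{12}$ and $(\theta\otimes\theta)\cR=\cR$. With $x=\zeta^N$, one has $\cR_{V(\zeta),V(1)}=q^{1/N-1}\nu(x)\bar R(\zeta)$ \cite{FrR}, where
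\[
\bar R(\zeta)=\sum_iE_{ii}\otimes E_{ii}+\frac{q(1-x)}{1-Qx}\sum_{i\ne j}E_{ii}\otimes E_{jj}+\frac{1-Q}{1-Qx}\sum_{i\ne j}\zeta^{[j-i]}E_{ij}\otimes E_{ji}.
\]
We have $\bar R_{12}(\zeta)\bar R_{21}(1/\zeta)=1$, and $\check R$ is $\bar R$ followed by the flip. It follows that $\cR_{X,Y}\cR_{Y,X}=\prod_{x,y}\cU(x/y)$, and that $\cR_{X,Y}$ is finite and invertible when no ratio $x/y$ lies in $Q^\ZZ$.

We use the following facts, valid because $q$ is not a root of unity. For (A1) see \cite{GV} and \cite[section 3.8]{DDF}. For (A2)--(A4) see \cite{CP,AK} and \cite[chapter 4]{DDF}.
\begin{enumerate}
\item[(A1)] In the homogeneous gauge, obtained by conjugation with $\bigotimes_j\diag(\zeta_j^i)_i$, the algebra $\mathsf S_r$ is the commutant of the affine Hecke algebra on $\CC^N[x^{\pm1}]^{\otimes r}$, that is, the affine $q$-Schur algebra. It is spanned by the products $\chi\,\pi_{(\zeta_1,\dots,\zeta_r)}(b)$, where $b\in U$ and $\chi$ is a symmetric Laurent polynomial in the $\zeta_j^N$.
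\item[(A2)] For $k\le N$, the $q$-exterior power is a simple submodule $\Lambda^k[x]$ of $V[x,x/Q,\dots,x/Q^{k-1}]$, and a quotient of the reversed product. The module $\Lambda^N[x]$ is trivial. For $k<N$, the isomorphism class of $\Lambda^k[x]$ determines $x$. For $k<N$ and $y\ne Qx$, there is a homomorphism $\Lambda^k[x]\otimes V[y]\to V[y]\otimes\Lambda^k[x]$. It is bijective if $y\ne x/Q^k$, and has kernel $\Lambda^{k+1}[x]$ otherwise.
\item[(A3)] Let $k<N$. By duality, each of the modules $X\otimes\Lambda^k[x]$ and $\Lambda^k[Q^Nx]\otimes X$ has a nonzero invariant vector if and only if $X$ contains $\Lambda^{N-k}[Q^{N-k}x]$.
\item[(A4)] Every composition factor of $V_a$ is a submodule of some $V_{\sigma a}$ and a quotient of some $V_{\sigma'a}$. If no two points have ratio $Q$, then $V_a$ is simple.
\item[(A5)] Transposition identifies the invariant forms on $V_a$ with the invariant vectors of $V_{(1/a_1,\dots,1/a_r)}$. Indeed, the transposes of $q^{-1}f_it_i$, $qt_i^{-1}e_i$, $t_i$ on the first module are $e_i$, $f_i$, $t_i$ on the second.
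\end{enumerate}

\section{Proof of Proposition \ref{prop:twist}}\label{app:twist}

Pull-back by $\theta$ turns the weight $\varpi_j$ into $\varpi_{j+1}$. The identity $\gamma(\varpi_i,\varpi_{j+1})-(\varpi_i,\varpi_{j+1})=\gamma(\varpi_i,\varpi_j)$ therefore says that
\begin{equation}\label{CD}
C_{X,Y^\theta}\,D_{Y^\theta,X}=C_{X,Y}.
\end{equation}
So $F_{X,Y(\xi)}=\cdots P_2P_1\,C_{X,Y}$, where
\[
P_n=C_{X,Y^{\theta^n}}\,\cR_{Y(\xi)^{\theta^n},X}\,C^{-1}_{X,Y^{\theta^{n-1}}}=1+O(\rho^n\xi).
\]
This proves (a), since the weight projectors lie in the image of $U$. The first identities in (b) follow from the definition. They give $F_{X^\theta,Y}=F_{X,Y}\cR_{Y,X}$, and hence $\hR_{X^\theta,Y}=F_{Y,X}\cR_{Y,X}^{-1}F_{X,Y}^{-1}$. This is \eqref{quasi}.

For (c) we use the method of \cite{ABRR}. By naturality we may assume that the three modules, labelled $1,2,3$, are products of vector representations. Rescale them by $1$, $y_1$, $y_1y_2$, and work with power series in $y_1,y_2$. Let $\Theta_3$ be conjugation by $h$ in all factors of the third module, combined with $y_2\mapsto\rho y_2$. Let $\Theta_{23}$ be conjugation in the second and third modules, combined with $y_1\mapsto\rho y_1$. Define
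\[
\mathsf A(K)=\Theta_3(K\,\cR_{32}\cR_{31}),\qquad \mathsf B(K)=\Theta_{23}(K\,\cR_{21}\cR_{31}).
\]
These operators commute, by the Yang--Baxter equation $\cR_{21}\cR_{31}\cR_{32}=\cR_{32}\cR_{31}\cR_{21}$.

A series fixed by $\mathsf A$ is determined by its value at $y_2=0$. Indeed, $\mathsf A^N$ multiplies a lowest term of order $n$ in $y_2$ by $p^n$, because the product of the $N$ cyclic shifts of $D$ is $1$. Likewise a series fixed by $\mathsf B$ is determined by its value at $y_1=0$.

By (b), the left side $K$ of (c) is fixed by $\mathsf A$, and hence so is $\mathsf BK$. At $y_2=0$ we have $K=F_{12}C_{13}C_{23}$. Since $C_{13}C_{23}$ commutes with $\cR_{21}$, part (b) and \eqref{CD} show that $\mathsf BK$ has the same value there. Thus $\mathsf BK=K$. In the same way the right side is fixed by $\mathsf B$, equals $F_{23}C_{12}C_{13}$ at $y_1=0$, and is fixed by $\mathsf A$. The difference of the two sides is fixed by both operators and has zero constant term. So it vanishes.

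For (d), write $\zeta=e^{2i\pi\lambda/N}$, $q=e^{i\pi\eta}$, $\rho=e^{2i\pi\tau/N}$ and $x=\zeta^N$. For $\alpha\in\ZZ_N^2$, let $I_\alpha=g^{\alpha_2}h^{\alpha_1}$, and let $\vartheta_\alpha$ be the theta function of modulus $\tau$ with characteristics $(\frac12+\frac{\alpha_1}N,\frac12+\frac{\alpha_2}N)$. After collecting its scalar factors, the matrix of \cite[Appendix B]{AFR19} is
\begin{equation}\label{Belavin}
\hR=q^{\frac1N-1}\nu(x)\prod_{k\ge1}\frac{\nu(p^kx)}{\nu(p^k/x)}\ S,\qquad
S=\frac{\vartheta_0(\eta)}{N\vartheta_0(\lambda+\eta)}\sum_\alpha\frac{\vartheta_\alpha(\lambda+\eta/N)}{\vartheta_\alpha(\eta/N)}\,I_\alpha\otimes I_\alpha^{-1}.
\end{equation}
The shift properties of theta functions give
\begin{equation}\label{Sper}
S(\omega\zeta)=g_1^{-1}S(\zeta)g_1,\qquad S(\rho\zeta)=q^{2-2/N}h_1^{-1}S(\zeta)h_1 .
\end{equation}

By \eqref{defF}, $\hR_{V(\zeta),V(1)}$ is the same scalar times a matrix $S'$. This matrix is a product of constant diagonal matrices and of conjugates of $\bar R(\rho^k\zeta)$, one for each $k\in\ZZ$. It has at most simple poles, at $x\in Q^{-1}p^\ZZ$. It equals the flip at $\zeta=1$, and it satisfies \eqref{Sper} by naturality and \eqref{quasi}.

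Since $S'$ commutes with $g\otimes g$ and $h\otimes h$, we can write $S'=\sum_\alpha c_\alpha(\lambda)I_\alpha\otimes I_\alpha^{-1}$. Then $c_\alpha(\lambda)\vartheta_0(\lambda+\eta)/\vartheta_\alpha(\lambda+\eta/N)$ is elliptic with at most one simple pole, hence constant. The value $c_\alpha(0)=1/N$ gives $S'=S$. \qed

\section{Proof of Proposition \ref{prop:mod}}\label{app:mod}

The matrices $\check R^{\pm1}$ are regular at $0$ and $\infty$. So in a Laurent polynomial satisfying \eqref{defS}, the variables $\zeta_j$ and $\zeta_{j+1}$ have the same lowest exponent.

(a) Let $F^{(j)}$ be the iterated twist in which $V(\zeta_j)\otimes V(\zeta_{j+1})$ is treated as one factor. By Proposition \ref{prop:twist}(c),
\[
\cN(\zeta_1,\dots,\zeta_r)=(F^{(j)})^{-1}\,L_1\cdots L_{j-1}\,\cN(\zeta_j,\zeta_{j+1})\,L_{j+2}\cdots L_r\,F^{(j)*}.
\]
Apply this to a homogeneous vector and take a homogeneous component. Each coefficient with respect to the other variables is a Laurent polynomial in $\zeta_j,\zeta_{j+1}$. It satisfies \eqref{defS}, by naturality of $F^{(j)}$. The exponents of $\zeta_r$ are bounded below, because the degrees in $\cH$ are. So the exponents of all the variables are bounded below. The total degree is fixed, and the series is therefore finite.

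(b) Define a linear form on the free algebra generated by the modes by
\[
\langle L_1(\zeta_1)\cdots L_r(\zeta_r)\rangle=F_r\,\pi_{(\zeta_1,\dots,\zeta_r)}(b)\,F_r^{*-1},\qquad\langle1\rangle=\varepsilon(b).
\]
Let $\cH$ be the quotient by the left ideal $\{B:\langle AB\rangle=0\text{ for all }A\}$. It is graded, and $L(\omega\zeta)=g^{-1}L(\zeta)g$ holds on it. If $b$ contains $\ell$ generators $f_i$, the total degree in $\zeta_j,\dots,\zeta_r$ of every term above is at least $-\ell$. So the degrees in $\cH$ are at least $-\ell$.

For words $A,B$ in the modes, $\langle A\,\cN(\zeta_1,\zeta_2)B\rangle$ is a finite linear combination of coefficients, with respect to the outer spaces and variables, of
\[
F[X,Y,Z]\ b\ F^*[X,Y,Z]^{-1},\qquad Y=V(\zeta_1)\otimes V(\zeta_2).
\]
Here $X$ and $Z$ are the products of the vector representations attached to $A$ and $B$, and $b$ acts on $X\otimes Y\otimes Z$. By naturality in $Y$, the result lies in $\mathsf S_2$. Its exponents of $\zeta_2$, and hence of $\zeta_1$, are at least $-\ell-\deg B$, independently of $A$. Since the forms $\langle A\,\cdot\,\rangle$ separate $\cH$, it is a Lax module.

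Finally, take for $Y$ the trivial submodule $\Lambda^N$ of $V_{\zeta a^\circ}$. Then $F[X,Y,Z]=F_{X,Z}$, so the restriction of $\cN(\zeta a^\circ)$ to $\Lambda^N$ is the identity of $\cH$. Up to normalization this restriction is the quantum determinant. \qed

\end{document}
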